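\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{problem}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\bb}{\mathbb}
\newcommand{\cc}{\mathcal}
\newcommand{\e}{\epsilon}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\mal}{mal}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{Optimally Malnormal Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the asymptotically best constant $\gamma$ for which some $n\times n$ contraction $A$ satisfies $\|B\|_2\le\gamma\|AB-BA\|_2$ for every self-adjoint $B$ of trace zero. The constant is given by an equilibrium problem for the Cauchy kernel on $[-1,1]$, and it is approached in all large dimensions. This solves a problem of Mulcahy and Sinclair. We also prove their conjecture on random contractions, and show that the constant of malnormality of any polynomial in Haar unitary or orthogonal matrices converges. The probabilistic ingredient is the joint strong convergence of left and right multiplication by the same random matrices.
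\end{abstract}

\maketitle

\section{Introduction}

Von Neumann \cite{vN} discovered, by a volume argument, that there are contractions of arbitrarily large size which almost commute with no self-adjoint contraction other than the nearly scalar ones. Mulcahy and Sinclair used quantum expanders to obtain a linear form of this phenomenon.

\begin{thm*}[Mulcahy--Sinclair, {\cite[Theorem 1.1]{MS}}]
For some $\gamma>0$ and infinitely many $n$, one can find a contraction $A\in\bb M_n$ such that $\|B\|_2\le\gamma\|[A,B]\|_2$ whenever $B\in\bb M_n$ is self-adjoint with trace zero.
\end{thm*}

We write $\bb M_n$ for the complex $n\times n$ matrices and $\|\cdot\|_2$ for the Hilbert--Schmidt norm. Following \cite{MS}, the \emph{constant of malnormality} of $A\in\bb M_n$ is
\[
\mal(A):=\min\{\|[A,B]\|_2: B=B^*,\ \tr B=0,\ \|B\|_2=1\}.
\]
Problems 5.1 and 5.2 of \cite{MS} ask for examples in every dimension and for the sharp value of $\gamma$.

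The first of these can be settled with known results on quantum expanders, which exist in all dimensions \cite{Has}; see also \cite[Lemma 4.3]{Ioa} and \cite{FJP}, and \cite{IJJS} for explicit constructions. Indeed, write two independent Haar unitaries as $e^{iS},e^{iT}$ with $S,T$ self-adjoint of norm at most $\pi$. Since $\|[e^{iS},B]\|_2\le\|[S,B]\|_2$, Hastings' theorem \cite{Has} shows that $A=(S+iT)/2\pi$ works with $\gamma=8.6$ for large $n$, with high probability. The purpose of this paper is to solve the second problem. For $\beta>0$ put
\begin{equation}\label{energy}
k_\beta(x,y):=\frac1{\beta+(x-y)^2},\qquad E(\beta):=\min_\mu\iint k_\beta(x,y)\,d\mu(x)\,d\mu(y),
\end{equation}
where $\mu$ ranges over the probability measures on $[-1,1]$. Define $\kappa_*>0$ by
\begin{equation}\label{kappa}
\kappa_*^2:=\max_{\beta>0}\Bigl(\frac1{2E(\beta)}-\beta\Bigr).
\end{equation}

\begin{thm}\label{main}
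We have
\[
\lim_{n\to\infty}\ \max\{\mal(A):A\in\bb M_n,\ \|A\|\le1\}=\kappa_*.
\]
The same is true if $A$ is required to have real entries.
\end{thm}

Thus the theorem of Mulcahy and Sinclair holds for every $\gamma>1/\kappa_*$, in all sufficiently large dimensions, and it is false for every $\gamma<1/\kappa_*$. An explicit measure shows that $1/\kappa_*<4.03$. Numerical minimization, on which none of our results depend, indicates that $1/\kappa_*\approx4.005$.

The upper bound in Theorem \ref{main} is an analogue of the Alon--Boppana bound for graphs \cite{Nil} and of Pisier's bound for tuples of unitaries \cite{Pis}. Its proof uses a non-backtracking operator, a device from spectral graph theory whose operator-valued form is central in \cite{BC}. Here that operator is built from the minimizer in \eqref{energy}, in such a way that it preserves positivity. The matching examples have the form $Uf(V)$, with $U,V$ Haar distributed and $f$ a continuous function. We analyze them by the following result, in which $u,v$ are the generators of the free group $F$ of rank two. The constant $\mal$ for elements of $C^*_r(F)$ is defined in section \ref{sec:prelim}.

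\begin{thm}\label{random}
Let $U,V$ be independent and Haar distributed, both in $\bb U(n)$ or both in $\bb O(n)$. For every $*$-polynomial $p$,
\[
\mal(p(U,V))\to\mal(p(u,v))\quad\text{in probability.}
\]
For $J=\frac12(\re U+i\im V)$ the limit is greater than $0.14$.
\end{thm}

In particular \cite[Conjecture 1.2]{MS} holds, with $\gamma'=7.2$. We also show that the constant of malnormality of a Ginibre matrix converges to a positive number, which addresses \cite[Problem 5.4]{MS}.

Theorem \ref{random} comes from a strong convergence theorem. For $g\in F$ let $U_g$ be the word $g$ evaluated at $(U,V)$. Define unitary representations of $F\times F$ on $(\bb M_n,\|\cdot\|_2)$ and on $\ell^2(F)$ by
\[
\pi_n(g,h)B=U_gBU_h^*,\qquad \pi(g,h)\delta_x=\delta_{gxh^{-1}}.
\]

\begin{thm}\label{strong}
In the setting of Theorem \ref{random}, $\|\pi_n(z)\|\to\|\pi(z)\|$ in probability for every $z\in\bb C[F\times F]$.
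\end{thm}

Two related statements are known, and we use both. For $z$ supported on the diagonal of $F\times F$, the result follows from a theorem of Bordenave and Collins \cite{BC}. If the matrices acting on the left and on the right are independent, one obtains the model of Hayes \cite{Hay}, which converges strongly to the regular representation of $F\times F$ \cite{BeC,BC2,MdlS,CGH}. With the same matrices on both sides, the limit $\pi$ is not weakly contained in the regular representation. We follow the polynomial method of Chen, Garza-Vargas, Tropp and van Handel \cite{CGTH}, and our contribution to it is the moment estimate in Proposition \ref{growth}. For related questions about random embeddings of free group factors, see \cite{HJK}.

Section \ref{sec:mal} proves Theorems \ref{main} and \ref{random} assuming Theorem \ref{strong}, which is proved independently in section \ref{sec:strong}. Our examples are random, so the problem of constructing optimal ones explicitly remains open.

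\section{Preliminaries}\label{sec:prelim}

For $b=\sum_gb(g)g\in\bb C[F]$ let $\|b\|_2^2=\sum_g|b(g)|^2$. For $a\in C_r^*(F)$ set
\[
\mal(a):=\inf\{\|[a,b]\|_2:b=b^*\in\bb C[F],\ b(e)=0,\ \|b\|_2=1\}.
\]
Both for matrices and in $C^*_r(F)$ we have $|\mal(a)-\mal(a')|\le2\|a-a'\|$, and
\begin{equation}\label{split}
\|[a,b]\|_2^2=\|[\re a,b]\|_2^2+\|[\im a,b]\|_2^2\qquad(b=b^*);
\end{equation}
see \cite[Lemma 3.4]{MS}. We write $\|z\|_1$ for the sum of the moduli of the coefficients of an element $z$ of a group algebra.

A continuous symmetric real kernel $\varphi$ on $[-1,1]^2$ is \emph{positive definite} if $\iint\varphi\,d\sigma\,d\sigma\ge0$ for all signed measures $\sigma$. The Fourier transform of $(\beta+x^2)^{-1}$ is everywhere positive. Hence $k_\beta$ is positive definite, with strict inequality when $\sigma\ne0$. The next lemma is classical potential theory; the upper bound in it is an instance of Ugaheri's maximum principle.

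\begin{lem}\label{equil}
The minimum in \eqref{energy} is attained at a unique measure $\mu_\beta$, which is symmetric. The number $E(\beta)$ and the potential $G_\beta(x):=\int k_\beta(x,y)\,d\mu_\beta(y)$ depend continuously on $(\beta,x)$. On $[-1,1]$,
\[
E(\beta)\le G_\beta<2E(\beta),
\]
and $G_\beta=E(\beta)$ on the support of $\mu_\beta$. Finally, $E(\beta)\to\infty$ as $\beta\to0$.
\end{lem}

\begin{proof}
Weak compactness gives existence and strict convexity gives uniqueness. Symmetry and weak continuity of $\mu_\beta$ follow. Differentiating the energy of $(1-t)\mu_\beta+t\delta_x$ at $t=0$ gives $G_\beta(x)\ge E(\beta)$. Since $\int G_\beta\,d\mu_\beta=E(\beta)$, equality holds on the support.

Let $x$ lie outside the support, and let $x_-$ be the nearest point of the support to its left, if there is one. The mass to the left of $x$ contributes less than $G_\beta(x_-)=E(\beta)$ to $G_\beta(x)$. The same holds on the right, so $G_\beta(x)<2E(\beta)$.

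Lastly, cutting $[-1,1]$ into $N$ equal intervals and applying Cauchy--Schwarz shows that $E(\beta)\ge N^{-1}(\beta+4N^{-2})^{-1}$ for every $N$.
\end{proof}

\begin{remark}
The function maximized in \eqref{kappa} is continuous and tends to $0$ as $\beta\to0$. It is nonpositive for $\beta\ge4$, since $E(\beta)\ge1/(\beta+4)$. The measure with mass $1/4$ at each of $\pm1$ and mass $1/8$ at each of $\pm0.55$, $\pm0.18$ shows that $E(0.14)<2.477$. So the maximum is attained, $\kappa_*^2>0.0618$, and $1/\kappa_*<4.03$.
\end{remark}

\section{Extremal Malnormal Matrices}\label{sec:mal}

\subsection{The Upper Bound}

We first prove a statement in which the dimension plays no role.

\begin{prop}\label{upper}
Let $A$ be a contraction on a nonzero Hilbert space $\cc K$. Then
\[
\inf\{\|[A,T]\|_2: T=T^*\text{ Hilbert--Schmidt},\ \|T\|_2=1\}\le\kappa_*.
\]
\end{prop}

\begin{proof}
Suppose that the infimum exceeds $\kappa_*$. We construct a continuous path of operators $\Phi_\beta$. We then show that the condition $\|\Phi_\beta^m\|\to0$ is open and closed along the path, although it holds at one end and fails at the other.

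\emph{Step 1: the operators.} Put
\[
S=\begin{pmatrix}0&A\\A^*&0\end{pmatrix}.
\]
Left and right multiplication by $S$ are commuting self-adjoint contractions on the Hilbert--Schmidt operators on $\cc K\oplus\cc K$. For $\varphi$ continuous on $[-1,1]^2$, let $M_\varphi$ be given by their joint functional calculus. If $\varphi$ is positive definite, then by Mercer's theorem it is a uniform limit of sums $\sum_ia_i(x)a_i(y)$ with $a_i$ real. In that case $M_\varphi X=\lim\sum_ia_i(S)Xa_i(S)$ is positive whenever $X$ is.

Let $\cc V$ be the real Hilbert space of self-adjoint, block diagonal Hilbert--Schmidt operators $X_1\oplus X_2$, and let $\theta(X_1\oplus X_2)=X_2\oplus X_1$. Conjugation by $1\oplus(-1)$ takes $S$ to $-S$. Hence $M_\varphi$ preserves $\cc V$ if $\varphi$ is real and $\varphi(x,y)=\varphi(y,x)=\varphi(-x,-y)$. This applies to
\[
K_\beta(x,y):=\frac{E(\beta)^2\,k_\beta(x,y)}{G_\beta(x)G_\beta(y)}.
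\]
By Lemma \ref{equil}, $0<K_\beta\le k_\beta$. Cauchy--Schwarz for the form defined by $k_\beta$ gives
\[
\Bigl(\int G_\beta\,d\sigma\Bigr)^2\le E(\beta)\iint k_\beta\,d\sigma\,d\sigma.
\]
So $k_\beta(x,y)-G_\beta(x)G_\beta(y)/E(\beta)$ is positive definite, and therefore so is $K_\beta-E(\beta)$.

Choose $\beta_0\in(0,5)$ with $E(\beta_0)\ge\kappa_*^{-2}$. By \eqref{kappa} there is a continuous function $c$ on $[\beta_0,5]$ such that
\[
\frac1{E(\beta)}\le c(\beta)\le2(\kappa_*^2+\beta),\qquad c(\beta_0)=2(\kappa_*^2+\beta_0),\qquad c(5)=\frac1{E(5)}.
\]
Define operators on $\cc V$ by
\[
\Phi_\beta:=\theta\bigl(c(\beta)M_{K_\beta}-1\bigr).
\]
They depend continuously on $\beta$ in norm. They preserve positivity, because $c(\beta)K_\beta-1$ is positive definite. Let $I$ be the set of $\beta\in[\beta_0,5]$ with $\|\Phi_\beta^m\|\to0$. Since this means that some power has norm less than $1$, the set $I$ is relatively open.

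\emph{Step 2: the endpoints.} We have $c(5)\le9$ and $0<K_5\le1/5$. Thus $\|\Phi_5\|<1$ and $5\in I$. At $\beta_0$ we have $c(\beta_0)E(\beta_0)\ge2$, so $c(\beta_0)K_{\beta_0}-2$ is positive definite. It follows that $\Phi_{\beta_0}^mX\ge\theta^mX\ge0$ for $X\ge0$. Hence $\|\Phi_{\beta_0}^mX\|_2\ge\|X\|_2$, and $\beta_0\notin I$.

\emph{Step 3: each $1-\Phi_\beta$ is bounded below.} Fix $\beta$ and drop it from the notation. Suppose that $X_j\in\cc V$ are unit vectors with $(1-\Phi)X_j\to0$. Then
\[
Y_j:=X_j+\theta X_j=cM_KX_j+o(1),\qquad\text{so}\qquad M_{1/K}Y_j=cX_j+o(1).
\]
In particular $\|Y_j\|_2$ is bounded away from zero for large $j$. As $\theta Y_j=Y_j$, we have $\ip{X_j}{Y_j}=\frac12\|Y_j\|_2^2$. Therefore
\[
\|[S,Y_j]\|_2^2+\beta\|Y_j\|_2^2=\ip{M_{1/k}Y_j}{Y_j}\le\ip{M_{1/K}Y_j}{Y_j}=\frac c2\|Y_j\|_2^2+o(1).
\]
Write $Y_j=T_j\oplus T_j$. Then $\|[S,Y_j]\|_2^2=2\|[A,T_j]\|_2^2$ and $\|Y_j\|_2^2=2\|T_j\|_2^2$. Since $c/2-\beta\le\kappa_*^2$, this contradicts our assumption on $A$.

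\emph{Step 4: $I$ is closed.} Let $\beta_j\in I$ converge to $\beta$. By Step 3 there is $\delta>0$ such that $1-\Phi_{\beta_j}$ is bounded below by $\delta$ for large $j$. Positive operators have nonnegative inner products with one another, so for $X\ge0$,
\[
\sum_{m\ge0}\|\Phi_{\beta_j}^mX\|_2^2\le\Bigl\|\sum_{m\ge0}\Phi_{\beta_j}^mX\Bigr\|_2^2=\|(1-\Phi_{\beta_j})^{-1}X\|_2^2\le\delta^{-2}\|X\|_2^2.
\]
Let $j\to\infty$, and split a general $X\in\cc V$ into its positive and negative parts. We get $\sum_m\|\Phi_\beta^mX\|_2^2\le C\|X\|_2^2$ with $C=2\delta^{-2}$. In particular $\|\Phi_\beta^m\|^2\le C$ for all $m$, and hence
\[
m\|\Phi_\beta^mX\|_2^2\le C\sum_{i<m}\|\Phi_\beta^iX\|_2^2\le C^2\|X\|_2^2.
\]
Thus $\beta\in I$. This contradicts the connectedness of $[\beta_0,5]$.
\end{proof}

\subsection{Lower Bounds in the Free Group}

\begin{defn}
Let $\mu$ be a compactly supported probability measure on $\bb R$, and let $\beta,E>0$. We call $(\mu,\beta,E)$ \emph{admissible} if there is a positive continuous function $\phi$ on the support of $\mu$ such that, for all $x$ in that support,
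\begin{equation}\label{adm}
\int k_\beta(x,y)\bigl(\phi(x)+\phi(y)\bigr)\,d\mu(y)\le2E\phi(x).
\end{equation}
\end{defn}

Taking $\phi=1$ shows that any upper bound $E$ for the potential $\int k_\beta(x,y)\,d\mu(y)$ is admissible. The following lemma is a Schur test.

\begin{lem}\label{schur}
Let $(\mu,\beta,E)$ be admissible, and let $\xi$ be a random variable with law $\mu$ on a probability space $\Omega$. For $Y\in L^2(\Omega\times\Omega)$ let $\bb E_1Y$ and $\bb E_2Y$ be the averages over the first and second variables. Then
\[
\|\bb E_1Y\|^2+\|\bb E_2Y\|^2\le2E\iint\bigl(\beta+(\xi(\omega)-\xi(\omega'))^2\bigr)|Y(\omega,\omega')|^2\,d\omega\,d\omega'.
\]
\end{lem}

\begin{proof}
Write $x=\xi(\omega)$ and $y=\xi(\omega')$. By Cauchy--Schwarz and \eqref{adm},
\[
|\bb E_2Y(\omega)|^2\le2E\int\frac{\phi(x)}{\phi(x)+\phi(y)}\cdot\frac{|Y(\omega,\omega')|^2}{k_\beta(x,y)}\,d\omega'.
\]
Integrate in $\omega$ and add the corresponding bound for $\bb E_1Y$.
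\end{proof}

\begin{prop}\label{lower}
Let $(\mu,\beta,E)$ be admissible.
\begin{enumerate}
\item Suppose that $\mu$ is the law of $\sigma f(\zeta)$, where $f:\bb T\to[0,\infty)$ is continuous and $(\zeta,\sigma)$ is uniform on $\bb T\times\{\pm1\}$. Then $\mal(uf(v))^2\ge\frac1{2E}-\beta$.
\item Suppose that $\mu$ is the arcsine law on $[-1,1]$. Then $J_\infty:=\frac12(\re u+i\im v)$ satisfies $\mal(J_\infty)^2\ge\frac1{4E}-\frac\beta2$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $b=b^*\in\bb C[F]$ with $b(e)=0$ and $\|b\|_2=1$. Every element of $F\setminus\langle v\rangle$ is uniquely of the form $v^iwv^j$, where $w$ is a reduced word beginning and ending with $u^{\pm1}$. Put
\[
b_w(\zeta,\eta)=\sum_{i,j}b(v^iwv^j)\zeta^i\eta^j\in L^2(\bb T^2).
\]
Left and right multiplication by a function of $v$ preserve each double coset of $\langle v\rangle$. They multiply $b_w$ by that function of $\zeta$ and of $\eta$, respectively. Averaging $b_w$ over $\zeta$ retains the words beginning with $u^{\pm1}$, and averaging over $\eta$ retains those ending with $u^{\pm1}$.

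(1) Let $a=uf(v)$ and $b'=u^*bu$. Since $[a,b]=u(f(v)b-b'f(v))$, taking adjoints gives
\[
2\|[a,b]\|_2^2=\|f(v)b-b'f(v)\|_2^2+\|bf(v)-f(v)b'\|_2^2.
\]
Let $\Omega=\bb T\times\{\pm1\}$ and $\xi(\zeta,\sigma)=\sigma f(\zeta)$. Define
\[
Y_w\bigl((\zeta,\sigma),(\eta,\sigma')\bigr)=\sigma^s\sigma'^{\,t}\bigl(b_w(\zeta,\eta)+\sigma\sigma'b'_w(\zeta,\eta)\bigr).
\]
Here $s=0$ or $1$ according as $w$ begins with $u$ or $u^{-1}$, and $t=0$ or $1$ according as $w$ ends with $u^{-1}$ or $u$. The average of $(\beta+(\sigma f(\zeta)-\sigma'f(\eta))^2)|Y_w|^2$ over the two signs is
\[
|f(\zeta)b_w-f(\eta)b_w'|^2+|f(\eta)b_w-f(\zeta)b_w'|^2+\beta\bigl(|b_w|^2+|b_w'|^2\bigr).
\]
Summing Lemma \ref{schur} over $w$, we obtain
\begin{equation}\label{sumw}
\sum_w\bigl(\|\bb E_1Y_w\|^2+\|\bb E_2Y_w\|^2\bigr)\le2E\bigl(2\|[a,b]\|_2^2+2\beta\bigr).
\end{equation}
Averaging over $\sigma$ selects $b_w$ when $s=0$ and $b'_w$ when $s=1$. Hence
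\[
\sum_w\|\bb E_1Y_w\|^2=\sum_{g\text{ begins with }u}|b(g)|^2+\sum_{g\text{ begins with }u^{-1}}|b(ugu^{-1})|^2.
\]
This is at least $1$: if $x\neq e$ does not begin with $u$, then $u^{-1}xu$ begins with $u^{-1}$. As $b$ and $b'$ are self-adjoint, $\sum_w\|\bb E_2Y_w\|^2$ has the same value. The left side of \eqref{sumw} is therefore at least $2$, which proves (1).

(2) Let $m_u$ and $m_v$ be the sums of $|b(g)|^2$ over the words beginning with $u^{\pm1}$ and $v^{\pm1}$, so that $m_u+m_v=1$. Apply Lemma \ref{schur} with $\Omega=\bb T$, $\xi=\im\zeta$ and $Y=b_w$, and sum over $w$. This gives $\|[\im v,b]\|_2^2+\beta\ge m_u/E$. In the same way, $\|[\re u,b]\|_2^2+\beta\ge m_v/E$. Add the two inequalities and use \eqref{split}.
\end{proof}

\subsection{Proof of the Main Results}

\begin{proof}[Proof of Theorem \ref{random}]
For $s\in\bb C[F]$ put $\ad(s)=\sum_gs(g)\bigl((g,e)-(e,g^{-1})\bigr)\in\bb C[F\times F]$. With $a=p(u,v)$, let
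\[
\Delta=\ad(\re a)^2+\ad(\im a)^2,\qquad C=\|\Delta\|_1.
\]
Let $\Pi_n$ and $\Pi$ be the orthogonal projections onto $\bb CI_n$ and $\bb C\delta_e$. The positive operator $\pi_n(\Delta)$ annihilates $I_n$ and commutes with taking adjoints, and similarly for $\pi(\Delta)$. So \eqref{split} gives
\[
\mal(p(U,V))^2=C-\|(C-\pi_n(\Delta))(1-\Pi_n)\|,\qquad \mal(a)^2=C-\|(C-\pi(\Delta))(1-\Pi)\|.
\]

Let $z_0=\frac14\sum_{s\in\{u^{\pm1},v^{\pm1}\}}(s,s)$. By \cite{Has} in the unitary case, and by \cite[Theorem 2]{BC} and its orthogonal variant in general, $\|\pi_n(z_0)-\Pi_n\|\to\sqrt3/2$ in probability. The conjugation action of $F$ on $F\setminus\{e\}$ has cyclic, hence amenable, stabilizers. So $\|\pi(z_0)-\Pi\|\le\sqrt3/2$ by Kesten's formula. With probability tending to $1$, we may therefore replace $\Pi_n$ and $\Pi$ by $\pi_n(z_0^m)$ and $\pi(z_0^m)$, with errors at most $C(0.9)^m$. Apply Theorem \ref{strong} to $(C-\Delta)(1-z_0^m)$ and let $m\to\infty$. This proves the convergence.

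It remains to bound $\mal(J_\infty)$. Let $\beta=t^2$ and $w=(x+it)^2-1$. The potential of the arcsine law is $G(x)=t^{-1}|\im w^{-1/2}|$. One checks that $|w|^2=(\re w+2\beta)^2+4\beta$. Thus we can write $-\re w-2\beta=|w|\cos\alpha$ and $2t=|w|\sin\alpha$, and
\[
\beta G(x)^2=\frac{|w|-\re w}{2|w|^2}=\frac{(1+\cos\alpha)\sin\alpha}{4t}+\frac{\sin^2\alpha}4\le\frac{3\sqrt3}{16t}+\frac14.
\]
For $t=1/3$ this gives $G\le3.32$. By Proposition \ref{lower}(2), $\mal(J_\infty)^2\ge\frac1{13.28}-\frac1{18}>0.14^2$.
\end{proof}

Approximating a continuous function $f$ uniformly by trigonometric polynomials, we also get
\begin{equation}\label{ufv}
\mal(Uf(V))\to\mal(uf(v))\quad\text{in probability.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that contractions $A_n\in\bb M_n$ satisfy $\mal(A_n)\ge\kappa_*+\e$ for infinitely many $n$. Take an ultraproduct along these $n$ to obtain a contraction $A$ on the Hilbert space ultraproduct of the $\bb C^n$. By Proposition \ref{upper} there is a self-adjoint operator $T=\sum_{i=1}^rt_i\xi_i\xi_i^*$ of finite rank with $\|T\|_2=1$ and $\|[A,T]\|_2<\kappa_*+\e$. Represent each $\xi_i$ by a bounded sequence $(\xi_{i,n})$, and set $T_n=\sum_it_i\xi_{i,n}\xi_{i,n}^*$. Along the ultrafilter, $\|T_n\|_2\to1$ and $\|[A_n,T_n]\|_2\to\|[A,T]\|_2$. Since $\tr T_n$ is bounded, the scalar part $n^{-1}(\tr T_n)I_n$ has Hilbert--Schmidt norm tending to zero. Subtracting it contradicts $\mal(A_n)\ge\kappa_*+\e$.

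For the other direction, let $\beta$ attain the maximum in \eqref{kappa}. By Lemma \ref{equil}, the function
\[
\phi=\frac{G_\beta}{2E(\beta)-G_\beta}
\]
is continuous and at least $1$ on $[-1,1]$, and it equals $1$ on the support of $\mu_\beta$. Hence, for \emph{every} $x\in[-1,1]$,
\[
\int k_\beta(x,y)\bigl(\phi(x)+\phi(y)\bigr)\,d\mu_\beta(y)=G_\beta(x)(\phi(x)+1)=2E(\beta)\phi(x).
\]
Fix $\e>0$. By equicontinuity, $(\mu,\beta,E(\beta)+\e)$ is admissible for every probability measure $\mu$ on $[-1,1]$ in some weak neighborhood of $\mu_\beta$.

Let $q:[0,1]\to[0,1]$ be a continuous function which is close in measure to the quantile function of $|x|$ under $\mu_\beta$. Put $f(e^{it})=q(|t|/\pi)$ for $|t|\le\pi$. As $\mu_\beta$ is symmetric, we can arrange that the law of $\sigma f(\zeta)$ lies in the neighborhood above. By Proposition \ref{lower}(1),
\[
\mal(uf(v))^2\ge\frac1{2(E(\beta)+\e)}-\beta.
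\]
If $U,V$ are Haar orthogonal, then $Uf(V)$ is a real contraction, because $f(V)$ is a real function of $V+V^*$. Now apply \eqref{ufv} and let $\e\to0$.
\end{proof}

\subsection{Other Random Ensembles}

\begin{cor}
Let $X_n\in\bb M_n$ be random, with law invariant under left and right multiplication by $\bb U(n)$ (or real, with law invariant under left and right multiplication by $\bb O(n)$). Suppose that its singular values $s_1\le\dots\le s_n$ satisfy $\max_i|s_i-q(i/n)|\to0$ in probability, where $q$ is continuous on $[0,1]$. Then $\mal(X_n)\to\mal(uf(v))$ in probability, where $f(e^{it})=q(|t|/\pi)$. This applies to the real and complex normalized Ginibre ensembles, for which the limit is at least $1-1/\sqrt2$.
\end{cor}

\begin{proof}
The matrix $Uf(V)$ satisfies the same hypotheses, since the eigenvalues of $V$ equidistribute. Each of the two matrices has the law of $W_1DW_2$, where $D$ is its diagonal matrix of singular values and $W_1,W_2,D$ are independent with $W_1,W_2$ Haar distributed. So they can be coupled with $\|X_n-Uf(V)\|\to0$ in probability, and \eqref{ufv} applies.

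For Ginibre matrices the hypothesis follows from the quarter-circle law and $\|X_n\|\to2$. The law of $\sigma f(\zeta)$ is then the semicircle law on $[-2,2]$. Its Cauchy transform $s$ at $x+it$ satisfies $s+1/s=x+it$ and $|s|<1$, so $t\le1/|s|-|s|$. Take $r=2^{-1/4}$, $t=1/r-r$ and $\beta=t^2$. Then $|s|\le r$, and the potential $|\im s|/t$ is at most $r/t$. Proposition \ref{lower}(1) gives $\mal(uf(v))^2\ge t/(2r)-t^2=(1-1/\sqrt2)^2$.
\end{proof}

\section{Strong Convergence of Left and Right Multiplication}\label{sec:strong}

Let $\lambda$ be the regular representation of $F\times F$. We have
\begin{equation}\label{tempered}
\|z\|_2\le\|\lambda(z)\|\le\|\pi(z)\|\qquad(z\in\bb C[F\times F]).
\end{equation}
To see the second inequality, note that for $(g,h)\ne(e,e)$ the set of solutions of $gx=xh$ is empty or a coset of a cyclic group. Finitely many such sets cannot cover $F$. So for each $y\in\bb C[F\times F]$ there is $x$ with $y(e,e)=\ip{\pi(y)\delta_x}{\delta_x}$. Apply this to $y=(z^*z)^p$ and let $p\to\infty$.

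For $g\ne e$, the solutions of $gx=xh$ form a union of cosets $\langle g\rangle x$. Let $\nu(g,h)$ be the number of these cosets. If $h$ is conjugate to $g$, this is the largest $d$ such that $g$ is a $d$-th power, and otherwise it is $0$. In particular $\nu(g,h)\le|g|$. Put $\nu(e,h)=0$ and $\check\nu(g,h)=\nu(g,h^{-1})$, and extend $\nu,\check\nu$ linearly to $\bb C[F\times F]$. Set $\omega=\nu$ in the unitary case and $\omega=\nu+\check\nu$ in the orthogonal case.

Let $(U',V')$ be an independent copy of $(U,V)$, and put $\pi_n'(g,h)B=U_gB(U'_h)^*$. We use the following known facts.

\begin{enumerate}
\item[(A)] \emph{Asymptotic freeness} \cite{CS}. For $g\ne e$, $n^{-1}\tr U_g\to0$ in probability.

\item[(B)] \emph{Rationality.} If $|g|+|h|\le L$, then the product of $\prod_{i=-L}^L(n+i)^L$ with either $\bb E\tr\pi_n(g,h)$ or $\bb E\tr\pi'_n(g,h)$ agrees with a polynomial in $n$ for $n>L$. This is immediate from the Weingarten formula \cite{CS,CM}. For moments of order $2k$, the Weingarten function is a linear combination of reciprocals of products of $k$ factors $n+i$ with $|i|\le2k$.

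\item[(C)] \emph{Covariances.} For all $g,h\in F$,
\[
\bb E\tr\pi_n(g,h)-\bb E\tr\pi_n'(g,h)=\operatorname{Cov}(\tr U_g,\tr U_h)\to\omega(g,h).
\]
See \cite{MSS,Rad} for $\bb U(n)$ and \cite[Corollary 1.17]{MP} for $\bb O(n)$.

\item[(D)] \emph{The independent model.} For all $z$ and $\e>0$,
\[
\bb P\bigl(\|\pi_n'(z)\|>\|\lambda(z)\|+\e\bigr)=o(n^{-2}).
\]
Indeed, let $P$ be a $*$-polynomial of bounded degree with matrix coefficients of size at most $n$. By \cite[Theorem 1.5]{CGH}, $\|P(U,V)\|\le(1+\e)\|P(u,v)\|$ outside an event of exponentially small probability, uniformly in $P$. Apply this conditionally on $(U',V')$. By exactness of $C_r^*(F)$, the finitely many words in $u,v$ that now occur may be replaced by fixed matrices, changing all tensor norms by a factor of at most $1+\e$. Then apply the same theorem to $(\bar U',\bar V')$.
\end{enumerate}

\subsection{The Moment Estimate}

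\begin{prop}\label{growth}
For every $z\in\bb C[F\times F]$ we have $\limsup_{p\to\infty}|\omega(z^p)|^{1/p}\le\|\pi(z)\|$.
\end{prop}

Replacing the coefficients of $z$ by their moduli can increase $\|\pi(z)\|$, so cancellation must be preserved. We will write $\omega(z^p)$ as a sum of traces of operators on $\ell^2(F)$ of controlled rank, plus an error that can be bounded by $\ell^2$-norms.

Fix $m,L\ge1$, and let $y_1,\dots,y_m\in\bb C[F\times F]$ be supported on pairs of words of length at most $L$. A \emph{configuration} is a tuple $\mathbf c=(g_1,h_1,\dots,g_m,h_m)$ of such words. We associate with it
\[
g=g_1\cdots g_m,\qquad h=h_1\cdots h_m,\qquad y(\mathbf c)=\prod_jy_j(g_j,h_j).
\]
Below, $C_m$ denotes constants depending only on $m$.

\begin{defn}
A \emph{diagram} is a finite graph with at most one cycle in each component, together with non-backtracking paths $\alpha_1,\alpha_1',\dots,\alpha_m,\alpha_m'$ of length at most $L$ whose union is the graph. An edge is \emph{private to $j$} if it lies on no $\alpha_i$ or $\alpha_i'$ with $i\ne j$.

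A \emph{labelling} assigns one of $u^{\pm1},v^{\pm1}$ to each oriented edge, with opposite orientations receiving inverse letters. The diagram \emph{carries} $\mathbf c$ if, for some labelling, each $\alpha_j$ and $\alpha_j'$ spells the reduced word $g_j$ and $h_j$, respectively. Let $\cc C_R$ be the set of configurations carried by a diagram with at most $R$ private edges.
\end{defn}

\begin{lem}\label{count}
We have $\sum_{\mathbf c\in\cc C_R}|y(\mathbf c)|\le(2L)^{C_m}4^R\prod_j\|y_j\|_2$.
\end{lem}

\begin{proof}
We first count diagrams. Mark the at most $4m$ endpoints of the paths; these include all vertices of degree at most one. Erasing the unmarked vertices of degree two leaves a graph with $O(m)$ vertices and edges, each edge standing for at most $2mL$ original edges. In a graph with at most one cycle, at most two non-backtracking paths have given endpoints and length. So there are at most $(2L)^{C_m}$ diagrams up to isomorphism.

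Now fix a diagram with at most $R$ private edges, and fix the labels on those edges in one of at most $4^R$ ways. Let $f_j$ be the function of the remaining labels on $\alpha_j\cup\alpha_j'$ which equals $|y_j(g_j,h_j)|$ if these paths spell reduced words $g_j,h_j$, and $0$ otherwise. The words determine the labels, so $\|f_j\|_2\le\|y_j\|_2$. Each remaining label is an argument of at least two of the $f_j$. Sum over one label at a time, using the inequality $\sum_s\prod_{i=1}^ka_i(s)\le\prod_{i=1}^k\|a_i\|_2$ for $k\ge2$. This gives $\sum\prod_jf_j\le\prod_j\|f_j\|_2$, a case of Finner's inequality \cite{Fin}.
\end{proof}

Given $\mathbf c$ and a solution $x$ of $gx=xh$, put
\[
x_j=(g_1\cdots g_j)^{-1}x(h_1\cdots h_j),\qquad0\le j\le m,
\]
so that $x_m=x_0=x$. Call $x$ \emph{close} if $|x_j|\le2L$ for some $j$. Let $W(\mathbf c)$ be the number of close solutions. The ball of radius $2L$ in $F$ has at most $2\cdot9^L$ elements, so $W(\mathbf c)\le2m\,9^L$.

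\begin{lem}\label{geom}
If $\mathbf c\notin\cc C_{8L}$, then $\nu(g,h)=W(\mathbf c)$ and $\check\nu(g,h)=0$.
\end{lem}

\begin{proof}
Let $\cc T$ be the Cayley tree of $F$, with $F$ acting on the left. If exactly one of $g,h$ is trivial, all three quantities vanish. If $g=h=e$, the words $g_1,\dots,g_m$ and $h_1,\dots,h_m$ trace closed paths in two disjoint copies of $\cc T$. Such a path crosses each of its edges at least twice, while a geodesic crosses an edge at most once. Hence $\mathbf c\in\cc C_0$, which is excluded.

Suppose then that $g\ne e$ and that $xh=g^{\pm1}x$ for some $x$. The quotient $\langle g\rangle\backslash\cc T$ is a labelled graph with exactly one cycle, the image of the axis of $g$. Put
\[
a_j=g_1\cdots g_j,\qquad a_j'=xh_1\cdots h_j,
\]
and let $\alpha_j,\alpha_j'$ be the images of the geodesics $[a_{j-1},a_j]$, $[a_{j-1}',a_j']$. Their union is a diagram carrying $\mathbf c$, which depends only on the coset $\langle g\rangle x$. The closed paths $\alpha=\alpha_1\cdots\alpha_m$ and $\alpha'=\alpha_1'\cdots\alpha_m'$ wind $1$ and $\pm1$ times around the cycle.

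We claim that at most $2L$ private edges lie off the cycle. Suppose that $\alpha_j$ contains such an edge. Deleting it separates a tree from the cycle. The path $\alpha$ crosses the edge an even number of times, all during $\alpha_j$, and a non-backtracking path that enters the tree cannot leave it again. So $\alpha_j$ begins and ends in the tree, and all other $\alpha_i$ stay inside it. Thus $\alpha_j$ is the only piece of $\alpha$ that meets the cycle, which can happen for only one $j$. The same applies to $\alpha'$, proving the claim.

Let $N_j$ be the number of edges of the cycle private to $j$, and let $N=\sum_jN_j$. Since $\mathbf c\notin\cc C_{8L}$, the claim shows that $N>6L$. For $y\in F$, let $H(y)$ be the signed number of lifts of these $N$ edges crossed by a path from $e$ to $y$, with the axis oriented in the direction of translation by $g$. Then $H$ is $1$-Lipschitz on $\cc T$, and $H(gy)=H(y)+N$. Every edge of the cycle has signed crossing number $1$ for $\alpha$ and $\pm1$ for $\alpha'$. Therefore
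\begin{equation}\label{height}
H(a_j)-H(a_{j-1})=N_j,\qquad H(a_j')-H(a_{j-1}')=\pm N_j.
\end{equation}
In particular $N_j\le L$. If $N_j>0$, then $\alpha_j$ and $\alpha_j'$ share an edge, so
\begin{equation}\label{near}
d(a_j,g^ka_j')\le2L\quad\text{for some }k\in\bb Z.
\end{equation}
Put $D_j=H(a_j')-H(a_j)$.

Suppose first that the sign is negative. By \eqref{height}, the sequence $D_0,\dots,D_m$ decreases by $2N$ in steps of size $2N_j\le2L$. Modulo $N$, each of its terms equals some $D_j$ with $N_j>0$. By \eqref{near}, each term is therefore within $2L$ of $N\bb Z$. But some term is within $L$ of $N/2+N\bb Z$. This forces $N\le6L$, a contradiction. Hence no such $x$ exists, and $\check\nu(g,h)=0$.

Suppose now that the sign is positive. Since $|x_j|=d(a_j,a_j')$, \eqref{near} shows that the coset $\langle g\rangle x$ contains a close element. By \eqref{height}, $D_j=H(x)$ for all $j$. So if $g^kx$ is close, then $|H(x)+kN|\le2L$. As $N>4L$, this determines $k$. Thus every coset of solutions contains exactly one close element, and $W(\mathbf c)=\nu(g,h)$.
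\end{proof}

\begin{proof}[Proof of Proposition \ref{growth}]
Let $P$ be the projection of $\ell^2(F)$ onto the span of the words of length at most $2L$, and let $Q=1-P$. We have $\pi(g_j,h_j)\delta_{x_j}=\delta_{x_{j-1}}$. Sorting close solutions by the first $j$ with $|x_j|\le2L$ gives the exact identity
\[
\sum_{\mathbf c}y(\mathbf c)W(\mathbf c)=\sum_{j=0}^{m-1}\tr\bigl(Q\pi(y_1)\cdots Q\pi(y_j)\,P\,\pi(y_{j+1})\cdots\pi(y_m)\bigr).
\]
Its modulus is at most $2m\,9^L\prod_j\|\pi(y_j)\|$. By Lemma \ref{geom}, $\omega(g,h)-W(\mathbf c)$ vanishes outside $\cc C_{8L}$. On $\cc C_{8L}$ its modulus is at most $2mL+2m\,9^L$. Lemma \ref{count} and \eqref{tempered} now give
\[
|\omega(y_1\cdots y_m)|\le(2L)^{C_m}C^L\prod_j\|\pi(y_j)\|,
\]
where $C=9\cdot4^8$ does not depend on $m$.

Let $z$ be supported on pairs of words of length at most $\ell$. Write $z^p=y_1\cdots y_m$, where each $y_j$ is a power of $z$ with exponent at most $\lceil p/m\rceil$, and take $L=\ell\lceil p/m\rceil$. With $m$ fixed we obtain
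\[
\limsup_{p\to\infty}|\omega(z^p)|^{1/p}\le C^{\ell/m}\|\pi(z)\|.
\]
Now let $m\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{strong}}

By (A), $n^{-1}\ip{\pi_n(y)I_n}{I_n}\to\ip{\pi(y)\delta_e}{\delta_e}$ in probability for every $y$. Since $\delta_e$ is cyclic for $\pi$, it follows that $\|\pi_n(z)\|\ge\|\pi(z)\|-\e$ with probability tending to $1$.

For the opposite inequality we may assume that $z=z^*$. We apply the method of \cite{CGTH} to the difference between the two models. For a continuous real function $f$, let $\|f\|$ be its supremum norm on $[-\|z\|_1,\|z\|_1]$, and put
\[
\Lambda_n(f)=\bb E\tr f(\pi_n(z))-\bb E\tr f(\pi_n'(z)),\qquad\text{so that}\quad|\Lambda_n(f)|\le2n^2\|f\|.
\]
We claim that, for real polynomials $f$ of degree at most $d$, where $d\ge1$, and for all $n$,
\begin{equation}\label{master}
|\omega(f(z))|\le Cd^{24}\|f\|,\qquad|\Lambda_n(f)-\omega(f(z))|\le\frac{Cd^{24}}n\|f\|.
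\end{equation}
Here and below, constants may depend on $z$.

The element $f(z)$ is supported on pairs of total length at most $L$, for some integer $1\le L=O(d)$. By (B) and the bound on $\Lambda_n$, for $n>L$ we have
\[
n^{-2}\Lambda_n(f)=\Psi(1/n),\qquad\Psi=\frac PQ,\qquad Q(t)=\prod_{i=1}^L(1-i^2t^2)^L,
\]
where $P$ is a real polynomial of degree at most $N=L(2L+1)+2$. By (C), $\Psi(t)=\omega(f(z))t^2+O(t^3)$ as $t\to0$.

Let $M=2N^2$, and let $\|\cdot\|_*$ be the supremum norm on $[0,1/M]$. Markov's polynomial inequality gives $\|P'\|_*\le M^2\|P\|_*$. Every point of $[0,1/M]$ is within $1/(2M^2)$ of a point $1/n$ with $n\ge M$, and at those points $|P|\le2\|f\|$. Hence $\|P\|_*\le2\|f\|+\frac12\|P\|_*$. Iterating Markov's inequality gives $\|P^{(j)}\|_*\le4M^{2j}\|f\|$.

On the complex disc $|t|\le2/M$ we have $|Q|\ge1-4L^4/M^2\ge1/2$. By Cauchy's estimates, $\|(1/Q)^{(j)}\|_*\le2j!M^j$. So $\|\Psi^{(j)}\|_*\le CM^{2j}\|f\|$ for $j\le3$. Taylor's theorem now gives $|\omega(f(z))|\le CM^4\|f\|$ and, for $n\ge M$,
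\[
|\Lambda_n(f)-\omega(f(z))|\le CM^6\|f\|/n.
\]
For $n<M$ the last bound follows from the triangle inequality. Since $M=O(d^4)$, this proves \eqref{master}.

The Chebyshev coefficients of a smooth function decay faster than any power. So by \eqref{master}, $f\mapsto\omega(f(z))$ extends to a compactly supported distribution $\omega_z$, and $\Lambda_n(f)\to\omega_z(f)$ for every smooth $f$. By Proposition \ref{growth}, the Fourier transform of $\omega_z$ is entire of exponential type at most $\rho:=\|\pi(z)\|$. By the Paley--Wiener theorem, $\omega_z$ is supported in $[-\rho,\rho]$; compare \cite[Section 4]{CGTH}.

Choose a smooth function $0\le\chi\le1$ with $\chi(x)=0$ for $|x|\le\rho+\e$ and $\chi(x)=1$ for $|x|\ge\rho+2\e$. Then
\[
\bb P\bigl(\|\pi_n(z)\|\ge\rho+2\e\bigr)\le\bb E\tr\chi(\pi_n(z))\le\Lambda_n(\chi)+n^2\,\bb P\bigl(\|\pi_n'(z)\|>\rho+\e\bigr).
\]
The first term on the right tends to $\omega_z(\chi)=0$. The second tends to $0$ by (D) and \eqref{tempered}. \qed

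\section{Further Problems}

We close with three questions that our arguments leave open.

\begin{problem}
Give an explicit sequence of contractions $A_n\in\bb M_n$ with $\mal(A_n)\to\kappa_*$.
\end{problem}

\begin{problem}
Does every $\bb M_n$ with $n\ge2$ contain a contraction $A$ with $\mal(A)\ge\kappa_*$? Such matrices would be analogues of Ramanujan graphs.
\end{problem}

\begin{problem}
Compute $\mal(J_\infty)$, and find the rate of convergence in Theorem \ref{random}.
\end{problem}

The experiments in \cite{MS}, which use real symmetric test matrices, suggest a limiting value near $0.1654$. We have proved the lower bound $0.14$, but neither that value nor the tail estimate proposed in \cite[Conjecture 4.2]{MS}.

\end{document}
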